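\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textnormal{(\arabic*)}}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{res}[thm]{Result}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
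\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The threshold for small weight codewords\\ in the codes of $j$-spaces and $k$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mC_{j,k}(n,q)$ be the $p$-ary code spanned by the $k$-spaces of $\PG(n,q)$, viewed as sets of $j$-spaces. Its codewords are known to be linear combinations of few $k$-spaces up to about $\sqrt q$ times the minimum weight if $q$ is composite, and up to about $3$ times the minimum weight if $q$ is prime. We prove that for $j\geq1$ this remains true up to $(1-9/\sqrt q)\,q^j$ times the minimum weight, for every sufficiently large prime power $q$ and uniformly in $j$, $k$ and $n$. For even $q$ this is asymptotically sharp, as is shown by codewords arising from linear complexes. For prime $q$ it is sharp up to a factor $3+o(1)$.
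\end{abstract}

\section{Introduction and overview}

Let $q=p^h$ with $p$ prime, and let $0\leq j<k<n$. The \emph{characteristic function} $\kappa^{(j)}$ of a $k$-space $\kappa$ of $\PG(n,q)$ sends a $j$-space to $1\in\F_p$ if it lies in $\kappa$, and to $0$ otherwise.

\begin{dfn}
The code $\mC_{j,k}(n,q)$ is the $\F_p$-span of the functions $\kappa^{(j)}$. We write $\mC_k(n,q)$ for $\mC_{0,k}(n,q)$. A codeword is a \emph{linear combination of exactly $m$ $k$-spaces} if it equals $\sum_{i=1}^m\alpha_i\kappa_i^{(j)}$ for distinct $k$-spaces $\kappa_i$ and non-zero scalars $\alpha_i$.
\end{dfn}

Write $G_{j,k}\coloneqq\gauss{k+1}{j+1}$ for the number of $j$-spaces in a $k$-space.

\begin{res}[{\cite{AK}, \cite[Theorem 1]{BI}}]\label{res:min}
The minimum weight of $\mC_{j,k}(n,q)$ is $G_{j,k}$.
\end{res}

We therefore call $\rho(c)\coloneqq\wt(c)/G_{j,k}$ the \emph{relative weight} of a codeword $c$. A linear combination of few $k$-spaces has a relative weight close to the number of its terms. The basic problem on small weight codewords is the converse: up to which relative weight is every codeword of this kind? We refer to this value as the threshold.

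\subsection{The case $j=0$}

For the codes $\mC_k(n,q)$ the answer depends on the arithmetic of $q$. If $q$ is prime, a codeword of $\mC_1(2,q)$ of weight $3q-3$, found by Bagchi \cite{Bagchi} and by De Boeck and Vandendriessche (see \cite{DeBoeck}), needs many lines. If $q$ is a square, the same goes for the Hermitian curve, which is a codeword \cite{BBW} of relative weight about $\sqrt q$.

In the plane, Sz\H onyi and Weiner \cite{SW} reached a relative weight of order $\sqrt q$ for composite $q$. For prime $q$ the classification was taken to weight $5q-36$ in \cite{ASW}. Points and hyperplanes were treated in \cite{PZ,ADSW,BD}. For arbitrary $k$ and $n$, we will use the following consequence of a theorem of Adriaensen and Denaux, whose bound is $3-O(1/q)$ in place of $2.9$.

\begin{res}[\cite{AD1}]\label{res:two}
There is an absolute constant $q_0$ such that, for $q\geq q_0$ and $1\leq k<n$, every $c\in\mC_k(n,q)$ with $\rho(c)\leq2.9$ is a linear combination of at most two $k$-spaces.
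\end{res}

We fix such a constant with $q_0\geq10^4$.

\subsection{The case $j>0$}

The known results for $j>0$ are obtained by transferring those for $j=0$, and have the same strength. For prime $q$ they reach relative weight $3-O(1/q)$ \cite{AD1}. For composite $q$ there is the following theorem.

\begin{res}[\cite{AD2}]\label{res:AD2}
Let $q=p^h\geq32$ with $h\geq2$. Suppose that $c\in\mC_{j,k}(n,q)$ has relative weight at most $\frac12\sqrt q-\frac72$ if $h=2$, or at most $\lfloor\sqrt q-\frac32\rfloor$ if $h\geq3$. Then $c$ is a linear combination of exactly $\lceil\rho(c)\rceil$ $k$-spaces.
\end{res}

By duality, the case $n=k+1$ is a question about the local testability of a dual code, see Corollary~\ref{crl:test}. Tests of this kind have been analysed in affine spaces in \cite{BKSSZ,HRS,KM}. The strongest of these analyses, due to Kaufman and Minzer \cite{KM}, is optimal up to a factor $q^{O(1)}$.

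\subsection{Outline and main result}

We show that for $j\geq1$ the threshold lies much higher than these results suggest, and that primes need not be excluded.

\begin{thm}\label{thm:main}
Let $q\geq q_0$ be a prime power and let $1\leq j<k<n$. Suppose that $c\in\mC_{j,k}(n,q)$ satisfies
\[
 \wt(c)\leq\Big(1-\frac9{\sqrt q}\Big)\,q^j\gauss{k+1}{j+1}.
\]
Then $c$ is a linear combination of exactly $m$ $k$-spaces, where $\rho(c)\leq m\leq\frac q{q-1}\rho(c)$. It is not a linear combination of at most $q^j$ $k$-spaces in any other way.
\end{thm}

If $m\leq q^{(j+1)/2}$, which always holds for $j=1$, then $m=\lceil\rho(c)\rceil$ by \cite[Proposition 2.3]{AD2}. Just beyond our bound, the number of $k$-spaces needed can jump by a factor of order $q$.

\begin{thm}\label{thm:sharp}
Let $1\leq j<k<n$. The code $\mC_{j,k}(n,q)$ contains a codeword $c$ that is not a linear combination of at most $\frac12q^{j+1}$ $k$-spaces, and for which
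\begin{enumerate}
 \item $\rho(c)\leq(1+2/q)\,q^j$, if $q\geq4$ is even;
 \item $\rho(c)<3q^j$, if $q\geq5$ is prime.
\end{enumerate}
\end{thm}

So for $j\geq1$ the threshold is $(1+o(1))q^j$ when $q$ is even, and it has order $q^j$ when $q$ is prime. We do not determine its order for odd composite $q$ (see Remark~\ref{rmk:odd}), and we obtain nothing new for $j=0$.

Section~\ref{sec:prel} contains the background. In Section~\ref{sec:sets} we show that a set with fewer points than a $(k+1)$-space contains few subspaces, whatever the dimension of the ambient space. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by induction on $j$. As in \cite[Lemma 4.3]{AD2}, and in the iterated correction of \cite{KM}, it suffices to find one $k$-space whose subtraction lowers the weight. To find it, we study the codewords induced in the quotients at points, rather than the image of $c$ in a code with smaller $j$ and the same $k$. This gains a factor close to $q$ in each step. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp} and two applications.

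\section{Preliminaries}\label{sec:prel}

\subsection{Finite projective geometries}

Dimensions are projective. A $k$-space has $\theta_k\coloneqq\frac{q^{k+1}-1}{q-1}$ points, so $G_{0,k}=\theta_k$ and $\theta_{-1}=0$. We use the inequalities $\theta_k\leq\theta_j\theta_{k-j}$ and $\theta_{k-1}\theta_{k+1}\leq\theta_k^2$. Counting incident pairs of a point and a $j$-space in a $k$-space gives
\begin{equation}\label{eq:flags}
 \theta_jG_{j,k}=\theta_kG_{j-1,k-1}\qquad(1\leq j\leq k).
\end{equation}
For $0\leq j<k$, the formula for Gaussian coefficients gives
\begin{equation}\label{eq:ratio}
 G_{j,k-1}<q^{-j-1}G_{j,k},\qquad q^{j+1}G_{j,k}<G_{j,k+1}\leq\frac{q^{j+1}}{1-q^{-2}}\,G_{j,k}.
\end{equation}
In particular, less than a fraction $q^{-j-1}$ of the $j$-spaces of a $k$-space lie in any other given $k$-space.

\subsection{Codes from projective geometries}

Let $c\in\mC_{j,k}(n,q)$. Its support $\supp(c)$ is the set of $j$-spaces with a non-zero value, and $\supp_0(c)$ is the set of points covered by these $j$-spaces.

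\begin{dfn}
Let $j\geq1$. The \emph{link} of $c$ at a point $P$ is the function $c_P$ on the $(j-1)$-spaces of the quotient geometry at $P$ given by $c_P(\lambda/P)\coloneqq c(\lambda)$.
\end{dfn}

The link of $\kappa^{(j)}$ is $(\kappa/P)^{(j-1)}$ if $P\in\kappa$, and zero otherwise. Hence $c_P\in\mC_{j-1,k-1}(n-1,q)$, and we measure $\rho(c_P)$ in this code. Since $\sum_P\wt(c_P)=\theta_j\wt(c)$, Equation \eqref{eq:flags} yields
\begin{equation}\label{eq:links}
 \sum_P\rho(c_P)=\theta_k\,\rho(c).
\end{equation}

\begin{dfn}
A $k$-space $\kappa$ is \emph{dominant} for $c$ if $c$ takes one and the same non-zero value on more than half of the $j$-spaces of $\kappa$.
\end{dfn}

If this value is $\alpha$, then $\wt(c-\alpha\kappa^{(j)})<\wt(c)$.

\begin{prp}\label{prp:few}
Let $c$ be a linear combination of exactly $m\geq1$ $k$-spaces.
\begin{enumerate}
 \item If $m\leq q^j$, then $\rho(c)\leq m\leq\frac q{q-1}\rho(c)$.
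 \item If $m\leq\frac12q^{j+1}$, then all of these $k$-spaces are dominant.
 \item If $m\leq q^{j+1}$, then $c\neq0$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\kappa$ be one of the $k$-spaces. By \eqref{eq:ratio}, at least a fraction $1-(m-1)q^{-j-1}$ of its $j$-spaces lie in none of the others. Their value is the coefficient of $\kappa$. All three statements follow.
\end{proof}

\subsection{The expander mixing lemma}

We use the expander mixing lemma (see \cite{Haemers}) in the form of two variance bounds. Expectations refer to uniform distributions.

\begin{lem}\label{lem:EML}
Consider the points and $j$-spaces of $\PG(d,q)$, where $1\leq j\leq d$.
\begin{enumerate}
 \item Let $f$ be a real function on the points, and let $\bar f(\lambda)$ be its average on the $j$-space $\lambda$. Then $\E\bar f=\E f$ and $\Var\bar f\leq\Var f/\theta_j$.
 \item Let $g$ be a real function on the $j$-spaces, and let $\hat g(P)$ be its average on the $j$-spaces through $P$. Then $\E\hat g=\E g$ and $\Var\hat g\leq\Var g/\theta_j$.
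\end{enumerate}
\end{lem}

\begin{proof}
The means are clear, so we may assume that they vanish. Two distinct random points of a random $j$-space form a uniformly random pair of distinct points, and $\E f(P)f(P')\leq0$ for such a pair. Expanding $\bar f^2$ now gives (1). For (2), put $f=\hat g$. Then $\E f^2=\E g\bar f\leq(\E g^2)^{1/2}(\E f^2/\theta_j)^{1/2}$.
\end{proof}

\begin{crl}\label{crl:dominant}
Let $q\geq8$, $j\geq1$ and $\alpha\in\F_p^*$. Let $A$ be a set of at least $2\theta_k/\theta_j$ points of a $k$-space $\kappa$. Suppose that, for every $P\in A$, the codeword $c$ takes the value $\alpha$ on at least a fraction $1-1/q$ of the $j$-spaces of $\kappa$ through $P$. Then $\kappa$ is dominant.
\end{crl}

\begin{proof}
Let $\lambda$ be a random $j$-space of $\kappa$ and put $X=|\lambda\cap A|$. Then $\mu\coloneqq\E X\geq2$, and $\E X^2\leq\mu^2+\mu\leq\frac32\mu^2$ by Lemma~\ref{lem:EML}(1). Let $I$ be the indicator of the event $c(\lambda)=\alpha$. By assumption $\E IX\geq(1-1/q)\mu$. The Cauchy--Schwarz inequality gives $\E I\geq\frac23(1-1/q)^2>\frac12$.
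\end{proof}

\section{Subspaces in small point sets}\label{sec:sets}

Throughout this section, $q\geq10^4$, $k\geq1$ and $0\leq\gamma<1$, and $\mP$ is a set of at most $\gamma\theta_{k+1}$ points of a projective space of any dimension over $\F_q$. The number of $j$-spaces contained in $\mP$ is denoted by $N_j(\mP)$.

\begin{lem}\label{lem:kspaces}
Let $0\leq\beta\leq1$, and suppose that $N$ distinct $k$-spaces each have at least $(1-\beta)\theta_k$ points in $\mP$. Then $N\theta_k(1-\gamma-2\beta)\leq|\mP|$.
\end{lem}

\begin{proof}
Assume that $N\geq1$, and let $n_P$ be the number of these $k$-spaces through $P$. Then $\sum_Pn_P^2\leq N\theta_k+N^2\theta_{k-1}$. By the Cauchy--Schwarz inequality,
\[
 N^2(1-\beta)^2\theta_k^2\leq|\mP|\,(N\theta_k+N^2\theta_{k-1})\leq N\theta_k|\mP|+\gamma N^2\theta_k^2.
\]
Divide by $N\theta_k$.
\end{proof}

\begin{lem}\label{lem:inside}
If $\mP$ lies in a $(k+1)$-space and $1\leq j\leq k$, then
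\[
 N_j(\mP)\leq\frac1{1-\gamma}\cdot\frac{|\mP|}{\theta_k}\,G_{j,k}.
\]
\end{lem}

\begin{proof}
We may assume that $|\mP|=\gamma\theta_{k+1}$. Apply Lemma~\ref{lem:EML}(1) to the indicator of $\mP$. By Chebyshev's inequality, at most a fraction $\gamma/((1-\gamma)\theta_j)$ of the $G_{j,k+1}$ $j$-spaces lie in $\mP$. Moreover,
\[
 \frac{\gamma\,G_{j,k+1}}{\theta_j}=\frac{|\mP|\,G_{j,k}}{\theta_j\theta_{k-j}}\leq\frac{|\mP|\,G_{j,k}}{\theta_k}.\qedhere
\]
\end{proof}

Next we remove the assumption on the span of $\mP$. This is done by a random projection, a device used for Kakeya problems by Ellenberg, Oberlin and Tao \cite{EOT}; see also \cite{Oberlin} for related bounds on unions of lines. Put
\[
 F(\gamma)\coloneqq1.001\cdot\frac{(1+\gamma)^2}{1-\gamma}.
\]

\begin{prp}\label{prp:spaces}
If $1\leq j\leq k$, then $\displaystyle N_j(\mP)\leq F(\gamma)^j\,\frac{|\mP|}{\theta_k}\,G_{j,k}$.
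\end{prp}

\begin{proof}
For $P\in\mP$, let $D_P$ be the set of lines through $P$ contained in $\mP$. Note that $|D_P|\leq(|\mP|-1)/q\leq\gamma\theta_k$. By \eqref{eq:flags}, the case $j=1$ states that
\begin{equation}\label{eq:lines}
 \sum_{P\in\mP}|D_P|\leq F(\gamma)\,\theta_{k-1}|\mP|.
\end{equation}
Call $(P,\ell)$ a \emph{flag} of $\mP$ if $\ell\in D_P$. Choose a uniformly random linear map $\pi$ from the underlying vector space to $\F_q^{k+2}$. Let $\mP'\subseteq\PG(k+1,q)$ consist of the images of the points of $\mP$ outside $\ker\pi$. By Lemma~\ref{lem:inside}, $\mP'$ has at most $\theta_{k-1}|\mP|/(1-\gamma)$ flags.

Say that a flag $(P,\ell)$ \emph{survives} if $\pi$ maps $\ell$ onto a line. This has probability at least $1-q^{-k-2}-q^{-k-1}\geq0.9999$. For a surviving flag, let $x$ be the number of points of $\mP$ with image $\pi(P)$, and let $y$ be the number of lines of $D_P$ with image $\pi(\ell)$. Give the flag mass $1/(xy)$. The surviving flags with a common image have total mass at most $1$. So the total mass is at most the number of flags of $\mP'$.

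Now condition on the restriction of $\pi$ to $\ell$, and assume that $(P,\ell)$ survives. Every vector outside $\ell$ still has a uniformly distributed image. Hence
\[
 \E x\leq1+|\mP|\,\frac{q-1}{q^{k+2}}\leq1+\gamma,\qquad
 \E y\leq1+|D_P|\,\frac{q^2-q}{q^{k+2}}\leq1+\gamma.
\]
The function $1/(xy)$ is convex for $x,y>0$. By Jensen's inequality, each flag has expected mass at least $0.9999/(1+\gamma)^2$. This proves \eqref{eq:lines}.

For $j\geq2$ we use induction. View $D_P$ as a set of at most $\gamma\theta_k$ points in the quotient at $P$. A $j$-space through $P$ contained in $\mP$ is a $(j-1)$-space contained in $D_P$. Thus
\[
 \theta_jN_j(\mP)\leq\sum_{P\in\mP}F(\gamma)^{j-1}\frac{|D_P|}{\theta_{k-1}}\,G_{j-1,k-1}\leq F(\gamma)^j\,|\mP|\,G_{j-1,k-1},
\]
and \eqref{eq:flags} finishes the proof.
\end{proof}

The last lemma is a form of a standard argument on sets with almost no doubling, cf.\ \cite[Chapter 2]{TV}.

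\begin{lem}\label{lem:span}
Let $\mH\subseteq\mP$ with $|\mH|\geq0.99|\mP|$. Suppose that every point of $\mH$ lies on more than $0.9\,\theta_k$ lines contained in $\mP$. Then $\mH$ spans a subspace of dimension at most $k+1$.
\end{lem}

\begin{proof}
Let $A$ consist of the zero vector and the vectors representing points of $\mP$, and define $S$ in the same way from $\mH$. Then $|S|\geq0.99|A|$ and $|A|\leq q^{k+2}$. For a vector $z$, put $d(z)\coloneqq|A\setminus(A+z)|/|A|$. Clearly $d(z+z')\leq d(z)+d(z')$.

Let $\langle x\rangle\in\mH$. The lines through $\langle x\rangle$ contained in $\mP$ cover more than $0.9\,\theta_{k+1}\geq0.9|\mP|$ points. The corresponding set of vectors is invariant under translation by $x$. Hence $d\leq0.1$ on $S$, and $d\leq0.2$ on $H\coloneqq S+S$.

If $z,z'\in H$, then $|A\cap(A+z+z')|\geq0.6|A|$. So $S$ meets $S+z+z'$, which means that $z+z'\in S-S=H$. As $H$ is also closed under scalar multiplication, it is a vector subspace. Finally,
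\[
 0.8|A||H|\leq\sum_z|A\cap(A+z)|=|A|^2,
\]
so $|H|<q^{k+3}$.
\end{proof}

\section{Codewords of small weight}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Let $q\geq q_0$, and define
\[
 \varepsilon\coloneqq\frac3{\sqrt q},\qquad\eta_j\coloneqq5q^{(1-j)/2},\qquad
 \Delta_1\coloneqq(1-\varepsilon)q,\qquad\Delta_j\coloneqq(1-\eta_j)\,q\,\Delta_{j-1}\quad(j\geq2).
\]
Since $\sum_{j\geq2}\eta_j<6/\sqrt q$, we have
\begin{equation}\label{eq:Delta}
 0.9\,q^j\leq\Big(1-\frac9{\sqrt q}\Big)q^j\leq\Delta_j\leq(1-\varepsilon)q^j.
\end{equation}

\begin{thm}\label{thm:ind}
If $1\leq j<k<n$, then every $c\in\mC_{j,k}(n,q)$ with $\rho(c)\leq\Delta_j$ is a linear combination of at most $\frac q{q-1}\rho(c)$ $k$-spaces.
\end{thm}

This implies Theorem~\ref{thm:main}, where uniqueness follows by applying Proposition~\ref{prp:few}(3) to the difference of two representations. Note that
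\begin{equation}\label{eq:list}
 \frac q{q-1}\,\Delta_j\leq\Big(1-\varepsilon+\frac2q\Big)q^j\leq q^j-1.
\end{equation}
For the rest of this section, we
\begin{itemize}
 \item assume that Theorem~\ref{thm:ind} fails, and take a counterexample $c$ for which first $j$ and then $\wt(c)$ is minimal, and
 \item put $\mP\coloneqq\supp_0(c)$, which is not empty, and $\gamma\coloneqq|\mP|/\theta_{k+1}$.
\end{itemize}

\begin{lem}\label{lem:nodominant}
No $k$-space is dominant for $c$.
\end{lem}

\begin{proof}
Otherwise some $c-\alpha\kappa^{(j)}$ has smaller weight, and so satisfies Theorem~\ref{thm:ind}. By \eqref{eq:list}, $c$ is then a linear combination of at most $q^j$ $k$-spaces. By Proposition~\ref{prp:few}(1), it is not a counterexample.
\end{proof}

\subsection{The case $j=1$}

Assume that $j=1$. Call a point $P\in\mP$ \emph{tame} if $\rho(c_P)\leq2.9$.

\begin{lem}\label{lem:tame}
We have $\gamma\leq1-\varepsilon$, and at least $|\mP|/58$ points are tame.
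\end{lem}

\begin{proof}
By Result~\ref{res:min}, $\rho(c_P)\geq1$ for all $P\in\mP$. So \eqref{eq:links} gives $|\mP|\leq\theta_k\Delta_1\leq(1-\varepsilon)\theta_{k+1}$.

The average of $\rho(c_P)$ over $\mP$ is $\mu\coloneqq\theta_k\rho(c)/|\mP|$. As $\rho(c)\leq q$, we have $\mu\leq1/\gamma$. As the lines of $\supp(c)$ lie in $\mP$, Proposition~\ref{prp:spaces} gives $\mu\leq F(\gamma)$. Use the first bound if $\gamma\geq0.355$, and the second one otherwise. In both cases $\mu\leq2.85$. Hence at most a fraction $2.85/2.9=57/58$ of the points of $\mP$ are not tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind} in case $j=1$]
Let $P$ be tame. By Result~\ref{res:two}, $c_P$ is a linear combination of one or two $(k-1)$-spaces. Choose one of them, say $\kappa_P/P$, and let $\alpha_P$ be its coefficient. Call a line of $\kappa_P$ through $P$ \emph{bad for $P$} if its value is not $\alpha_P$. At most $\theta_{k-2}<\theta_{k-1}/q$ lines are bad for $P$, and they contain fewer than $\theta_k/q$ points other than $P$. In particular, $\kappa_P$ has at least $(1-1/q)\theta_k$ points in $\mP$.

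Let $N$ be the number of distinct spaces $\kappa_P$. Lemma~\ref{lem:kspaces} gives $N\theta_k(\varepsilon-2/q)\leq|\mP|$. By Lemma~\ref{lem:tame}, there is a $k$-space $\kappa$ such that the set $A$ of tame points $P$ with $\kappa_P=\kappa$ satisfies
\[
 |A|\geq\frac{\varepsilon-2/q}{58}\,\theta_k\geq\frac{5\theta_k}q,
\]
where we used that $\varepsilon\geq300/q$.

If $P,P'\in A$ and $\alpha_P\neq\alpha_{P'}$, then the line $PP'$ is bad for $P$ or for $P'$. So there are at most $2|A|\theta_k/q$ such ordered pairs. Hence some $P\in A$ shares its coefficient with at least $|A|-2\theta_k/q\geq2\theta_k/\theta_1$ points of $A$. By Corollary~\ref{crl:dominant}, $\kappa$ is dominant. This contradicts Lemma~\ref{lem:nodominant}.
\end{proof}

\subsection{The case $j\geq2$}

From now on $j\geq2$. We abbreviate
\[
 \eta\coloneqq\eta_j\leq0.05,\qquad\beta\coloneqq q^{1-j}=\eta^2/25.
\]

\begin{dfn}
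A point $P$ of $\PG(n,q)$ is \emph{light} if $\rho(c_P)\leq\Delta_{j-1}$, and \emph{heavy} otherwise. The set of heavy points is denoted by $\mH$.
\end{dfn}

All points outside $\mP$ are light. By \eqref{eq:links},
\begin{equation}\label{eq:heavy}
 |\mH|\,\Delta_{j-1}\leq\theta_k\,\rho(c),\qquad\text{and hence}\qquad|\mH|\leq(1-\eta)\theta_{k+1}.
\end{equation}
By the minimality of $j$, the link at a light point $P$ is a linear combination of few $(k-1)$-spaces. So there is a list $\mL_P$ of $k$-spaces through $P$, with non-zero coefficients $\alpha_P(\kappa)$, such that
\[
 c(\lambda)=\sum_{\kappa\in\mL_P}\alpha_P(\kappa)\,\kappa^{(j)}(\lambda)\quad\text{for all $j$-spaces }\lambda\ni P,
\]
and, by \eqref{eq:list},
\begin{equation}\label{eq:LP}
 |\mL_P|\leq\Big(1-\varepsilon+\frac2q\Big)q^{j-1}\leq q^{j-1}.
\end{equation}
We put $\alpha_P(\kappa)\coloneqq0$ if $\kappa\notin\mL_P$. The main point of the proof is that the lists at different light points are consistent.

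\begin{lem}\label{lem:consistent}
A $k$-space that occurs in some list contains at most $\beta\theta_k$ light points.
\end{lem}

\begin{proof}
Let $\kappa\in\mL_P$ and put $\alpha\coloneqq\alpha_P(\kappa)$. For a light point $R\in\kappa$, call a $j$-space $\lambda$ with $R\in\lambda\subset\kappa$ \emph{bad for $R$} if it lies in a member of $\mL_R\setminus\{\kappa\}$. If it is not bad for $R$, then $c(\lambda)=\alpha_R(\kappa)$. By \eqref{eq:ratio}, applied in the quotient at $R$, at most a fraction $|\mL_R|q^{-j}\leq1/q$ of these $j$-spaces are bad for $R$.

First consider the light points $R\in\kappa$ with $\alpha_R(\kappa)=\alpha$. By Corollary~\ref{crl:dominant} and Lemma~\ref{lem:nodominant}, there are fewer than $2\theta_k/\theta_j\leq\frac12\beta\theta_k$ of them.

Now consider the others. For a line $\ell$ of $\kappa$ through $P$, let $b(\ell)$ be the fraction of the $j$-spaces of $\kappa$ through $\ell$ that are bad for $P$. Apply Lemma~\ref{lem:EML}(2) to the points and $(j-1)$-spaces of $\kappa/P$. This shows that
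\[
 \E b\leq\frac1q,\qquad\Var b\leq\frac1{q\,\theta_{j-1}}\leq q^{-j}.
\]
Let $R\in\kappa$ be light with $\alpha_R(\kappa)\neq\alpha$, and let $\ell=PR$. Every $j$-space of $\kappa$ through $\ell$ is bad for $P$ or for $R$, since it cannot have two values. By \eqref{eq:ratio}, applied in the quotient at $\ell$, at most a fraction $|\mL_R|q^{1-j}$ of them are bad for $R$. Thus $b(\ell)\geq\varepsilon-2/q$ by \eqref{eq:LP}, and
\[
 b(\ell)-\E b\geq\varepsilon-\frac3q\geq\frac2{\sqrt q}.
\]
By Chebyshev's inequality, this holds for at most a fraction $q^{1-j}/4=\beta/4$ of the lines of $\kappa$ through $P$. So there are at most $\frac14\beta\theta_k$ such points $R$.
\end{proof}

\begin{crl}\label{crl:heavy}
We have
\[
 |\mP\setminus\mH|\leq\frac\eta{20}|\mH|,\qquad\gamma\leq1-0.95\eta,\qquad\theta_k\,\rho(c)\geq0.89\,q^{j-1}|\mP|.
\]
\end{crl}

\begin{proof}
Let $N$ be the number of $k$-spaces occurring in a list. Each has at least $(1-\beta)\theta_k$ heavy points. By \eqref{eq:heavy}, we may apply Lemma~\ref{lem:kspaces} to $\mH$, which gives $N\theta_k(\eta-2\beta)\leq|\mH|$. A light point of $\mP$ has a non-empty list, so it lies in one of these $k$-spaces. Therefore
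\[
 |\mP\setminus\mH|\leq N\beta\theta_k\leq\frac\beta{\eta-2\beta}|\mH|\leq\frac\eta{20}|\mH|.
\]
The other two inequalities now follow from \eqref{eq:heavy} and \eqref{eq:Delta}.
\end{proof}

So $\mP$ has fewer points than a $(k+1)$-space, and yet contains many $j$-spaces. We show that it contains too many.

\begin{proof}[Proof of Theorem~\ref{thm:ind} in case $j=2$]
Here $\eta=5/\sqrt q$, so $F(\gamma)\leq4.004/(0.95\eta)<0.85\sqrt q$. Proposition~\ref{prp:spaces} gives $\theta_k\rho(c)\leq F(\gamma)^2|\mP|<0.73\,q|\mP|$. This contradicts Corollary~\ref{crl:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind} in case $j\geq3$]
Let $P$ be heavy, and let $D_P$ be the set of lines through $P$ contained in $\mP$. The $(j-1)$-spaces of $\supp(c_P)$ lie in $D_P$. Suppose that $|D_P|\leq0.9\,\theta_k$. Since $F(0.9)<37$, Proposition~\ref{prp:spaces}, applied in the quotient at $P$, gives
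\[
 \rho(c_P)\leq37^{j-1}\frac{|D_P|}{\theta_{k-1}}\leq37^{j-1}q<0.9\,q^{j-1},
\]
where we used $j\geq3$ and $q\geq10^4$. This is impossible for a heavy point. Hence $|D_P|>0.9\,\theta_k$ for all $P\in\mH$. By Corollary~\ref{crl:heavy} and Lemma~\ref{lem:span}, $\mH$ lies in a $(k+1)$-space $\Sigma$.

Let $t$ be the number of $j$-spaces of $\supp(c)$ that do not lie in $\Sigma$. Each of them has at least $q^j\geq\theta_j/2$ points outside $\Sigma$, and these belong to $\mP\setminus\mH$. A light link has smaller weight than a heavy link, so
\[
 \frac{t\,\theta_j}2\leq\sum_{P\in\mP\setminus\mH}\wt(c_P)\leq\frac\eta{20}\sum_{P\in\mH}\wt(c_P)\leq\frac\eta{20}\,\theta_j\wt(c).
\]
Thus at least half of the $j$-spaces of $\supp(c)$ lie in $\mP\cap\Sigma$. Lemma~\ref{lem:inside} now gives
\[
 \theta_k\,\rho(c)\leq\frac{2|\mP|}{0.95\eta}<\frac12q^{(j-1)/2}|\mP|,
\]
which contradicts Corollary~\ref{crl:heavy}.
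\end{proof}

\section{Sharpness and consequences}\label{sec:sharp}

Let $1\leq j<k<n$, and fix a $(k+1)$-space $\Sigma=\PG(V)$. Functions on the $j$-spaces of $\Sigma$ are extended by zero to all $j$-spaces. By \eqref{eq:ratio}, only hyperplanes of $\Sigma$ can be dominant for such a function.

For a $(k-j)$-space $\Omega\subset\Sigma$, let $v_\Omega\in\mC_{j,k}(n,q)$ be the sum of all hyperplanes of $\Sigma$ through $\Omega$. The number of hyperplanes of $\Sigma$ through a proper subspace is $1$ modulo $p$. So $v_\Omega$ is the indicator of the $j$-spaces of $\Sigma$ that meet $\Omega$. For the same reason, the indicator of all $j$-spaces of $\Sigma$ is a codeword.

\subsection{Linear complexes}

Let $\omega$ be a non-zero alternating $(j+1)$-linear form on $V$. Its value on a basis of a $j$-space $\lambda$ is determined up to a non-zero scalar, so $\omega(\lambda)^{q-1}\in\{0,1\}$ is well defined. The $j$-spaces on which $\omega$ vanishes form a \emph{linear complex}, with indicator $1-\omega^{q-1}$. If $\omega$ is a wedge product of linear forms with common kernel $\Omega$, then this indicator is $v_\Omega$.

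\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $x_1,\dots,x_{k+2}$ be coordinates on $V$, and put
\[
 \tau\coloneqq x_5\wedge\dots\wedge x_{j+3},\qquad a\coloneqq x_1\wedge x_2\wedge\tau,\qquad b\coloneqq x_3\wedge x_4\wedge\tau,\qquad\omega\coloneqq a+b,
\]
where $\tau$ is omitted if $j=1$. We claim that $c\coloneqq1-\omega^{q-1}$ has the required properties.

\emph{It is a codeword.} For $s,t\in\F_q$, the form
\[
 \omega_{s,t}\coloneqq(x_1+sx_3)\wedge(x_2+tx_4)\wedge\tau=a+sa'+tb'+stb
\]
is a wedge product of linear forms; here $a'=x_3\wedge x_2\wedge\tau$ and $b'=x_1\wedge x_4\wedge\tau$. Hence $\omega_{s,t}^{q-1}$ is a codeword. As $q=2^h$,
\[
 \omega_{s,t}^{q-1}=\prod_{i=0}^{h-1}\Big(a^{2^i}+s^{2^i}a'^{\,2^i}+t^{2^i}b'^{\,2^i}+(st)^{2^i}b^{2^i}\Big).
\]
This polynomial has degree less than $q$ in each of $s$ and $t$. By interpolation, its coefficients lie in the $\F_q$-span of the code. Binary expansions are unique, so the coefficient of $s^et^e$ is $a^{q-1-e}b^e$. The sum of these over $0\leq e\leq q-1$ is $(a+b)^{q-1}$. This function takes values in $\F_2$ and lies in the $\F_q$-span of the code, so it is a codeword.

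\emph{Its weight.} The radical of a non-zero alternating $r$-linear form has codimension at least $r$. Substituting random vectors one at a time, we see that such a form is non-zero on a random $r$-tuple with probability at least $\prod_{i=1}^r(1-q^{-i})\geq1-\frac1{q-1}$. So a linear complex contains at most a fraction $\frac1{q-1}$ of the $j$-spaces. On the other hand, it contains at least $\theta_{k-j}$ of the $\theta_{k-j+1}$ $j$-spaces of $\Sigma$ through any $(j-1)$-space of $\Sigma$. By \eqref{eq:ratio},
\[
 \frac{q^{j+1}}{q+1}<\rho(c)\leq\frac{q^{j+1}}{(q-1)(1-q^{-2})}\leq\Big(1+\frac2q\Big)q^j.
\]

\emph{It needs many $k$-spaces.} Suppose that the restriction of $\omega$ to a hyperplane of $\Sigma$ is not zero. Then $c$ is non-zero on at most a fraction $\frac1{q-1}<\frac12$ of its $j$-spaces, so it is not dominant. The restriction to the hyperplane $f=0$ vanishes if and only if $f\wedge\omega=0$, that is, $f\in\langle x_5,\dots,x_{j+3}\rangle$. Hence at most $\theta_{j-2}$ $k$-spaces are dominant. If $c$ were a linear combination of at most $\frac12q^{j+1}$ $k$-spaces, then Proposition~\ref{prp:few}(2) would give $\rho(c)\leq\theta_{j-2}<q^{j+1}/(q+1)$, a contradiction.
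\end{proof}

\subsection{Codewords from the plane}

\begin{prp}\label{prp:lift}
Let $c_0\in\mC_1(2,q)$ be a non-zero codeword without dominant lines, whose values sum to zero. Then $\mC_{j,k}(n,q)$ contains a non-zero codeword $c$ without dominant $k$-spaces, such that $\wt(c)\leq\wt(c_0)\,G_{j,k+1}/\theta_2$.
\end{prp}

\begin{proof}
Write $c_0=\sum_\ell\alpha_\ell\ell^{(0)}$. Summing over all points shows that $\sum_\ell\alpha_\ell=0$. Choose subspaces $\Pi\subset\Sigma_0\subset\Sigma$ of dimensions $k-j-2$ and $k-j+1$, and identify the plane with $\Sigma_0/\Pi$. A line $\ell$ then corresponds to a $(k-j)$-space $\Omega_\ell$. Put $c\coloneqq\sum_\ell\alpha_\ell v_{\Omega_\ell}$.

Every $j$-space $\lambda\subset\Sigma$ meets $\Sigma_0$. Call $\lambda$ \emph{regular} if the intersection is a single point outside $\Pi$, and let $X_\lambda$ be the image of this point in the plane. Then $c(\lambda)=c_0(X_\lambda)$. If $\lambda$ is not regular, it meets every $\Omega_\ell$, and $c(\lambda)=0$. For a random regular $\lambda$, the point $X_\lambda$ is uniformly distributed. So $c\neq0$, and the bound on the weight holds.

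Let $\kappa$ be a hyperplane of $\Sigma$. If $\Sigma_0\subseteq\kappa$, then $\kappa$ contains no regular $j$-space. Otherwise, let $\lambda$ be a random regular $j$-space of $\kappa$. Then $X_\lambda$ is uniformly distributed on a line if $\Pi\subset\kappa$, and on the plane if not. No non-zero value of $c_0$ occurs on more than half of a line. By averaging, none occurs on more than half of the plane. Hence $\kappa$ is not dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take the codeword $c_0\in\mC_1(2,q)$ of \cite{Bagchi,DeBoeck}. For $t\in\F_q$ it is given by $c_0(0,1,t)=c_0(1,0,t)=t$ and $c_0(1,1,t)=-t$, and it vanishes elsewhere. It has weight $3q-3$ and its values sum to zero. Each non-zero value occurs three times, so no line is dominant if $q\geq5$. By Proposition~\ref{prp:lift} and \eqref{eq:ratio}, we obtain a non-zero codeword $c$ without dominant $k$-spaces for which
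\[
 \rho(c)\leq\frac{3(q-1)\,q^{j+1}}{\theta_2(1-q^{-2})}<3q^j.
\]
Now apply Proposition~\ref{prp:few}(2).
\end{proof}

\begin{rmk}\label{rmk:odd}
If $q\geq9$ is a square, Proposition~\ref{prp:lift} applies to the difference of two distinct Hermitian curves. So for large odd squares the threshold lies between $(1-o(1))q^j$ and $(2+o(1))q^{j+1/2}$. We do not know where.

The proof of Theorem~\ref{thm:main} uses only that the function induced by $c$ in the quotient at each $(j-1)$-space lies in $\mC_{k-j}(n-j,q)$. Linear complexes have this property for every $q$. To pass $q^j$ for odd $q$, one therefore has to use other relations satisfied by the codewords.
\end{rmk}

\subsection{Two consequences}

The linear map that sums a function over the $j$-spaces through each $(j-1)$-space sends $\kappa^{(j)}$ to $\kappa^{(j-1)}$. Its kernel in $\mC_{j,k}(n,q)$ is denoted by $\mK_{j,k}(n,q)$. The proof of Result~\ref{res:AD2} for $j>0$ rests on the fact that the non-zero words of this kernel have relative weight more than $q/2$ \cite[Proposition 5.5]{AD2}. We can now give the right order of magnitude.

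\begin{crl}
Let $q\geq q_0$ and $1\leq j<k<n$. The minimum weight of $\mK_{j,k}(n,q)$ lies between $(1-9/\sqrt q)\,q^jG_{j,k}$ and $2q^jG_{j,k}$.
\end{crl}

\begin{proof}
A non-zero codeword below the lower bound is a linear combination of at most $q^j$ $k$-spaces. Its image in $\mC_{j-1,k}(n,q)$ is non-zero by Proposition~\ref{prp:few}(3).

For the upper bound, take $(k-j)$-spaces $\Omega,\Omega'\subset\Sigma$ that span a $(k-j+1)$-space. Both $v_\Omega$ and $v_{\Omega'}$ are mapped to the indicator of all $(j-1)$-spaces of $\Sigma$. Their difference is non-zero, and it is a linear combination of $2(\theta_j-\theta_{j-1})=2q^j$ $k$-spaces.
\end{proof}

The dual code $\mC_s(n,q)^\perp$ consists of the functions on the points that sum to zero on every $s$-space. Membership can be tested by summing over one random $s$-space. Our theorems show that the rejection probability of this test determines the distance to the code, up to a factor $1+2/q$, until it reaches about $1/q$.

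\begin{crl}\label{crl:test}
Let $q\geq q_0$ and $1\leq s\leq n-2$. Let $f$ be a function from the points of $\PG(n,q)$ to $\F_p$, at Hamming distance $d$ from $\mC_s(n,q)^\perp$. Let $\delta$ be the fraction of $s$-spaces on which $f$ has a non-zero sum. If $\delta\leq(1-10/\sqrt q)/q$, then
\[
 \delta q^{n-s}\leq d\leq\Big(1+\frac2q\Big)\delta q^{n-s}.
\]
If $q$ is even, there is a function with $\delta\leq\frac1{q-1}$ and $d>\frac12q^{n-s}$.
\end{crl}

\begin{proof}
A duality maps each point $P$ to a hyperplane $\kappa_P$, and the $s$-spaces to the $j$-spaces, where $j=n-s-1\geq1$. The sums of $f$ over the $s$-spaces are the values of $c\coloneqq\sum_Pf(P)\kappa_P^{(j)}\in\mC_{j,n-1}(n,q)$. So $d$ is the least number of hyperplanes needed to express $c$. By \eqref{eq:ratio}, $\delta q^{j+1}\leq\rho(c)\leq\delta q^{j+1}/(1-q^{-2})$. The first statement now follows from Theorem~\ref{thm:main}. For the second, take the codeword from the proof of Theorem~\ref{thm:sharp}(1).
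\end{proof}

\end{document}
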